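\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Complete intersections in homogeneous spaces]{Tangent bundles of complete intersections in rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complex rational homogeneous space of Picard number one, and let $Y\subset M$ be a smooth complete intersection of dimension at least three. We show that the tangent bundle of $Y$ is stable. For finitely many $M$, all of type $C$ or $F_4$, we need the equations of $Y$ to have degree at least two. For every other $M$ the degrees are arbitrary. We also prove a vanishing theorem for twisted holomorphic forms which is valid on every $M$.
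\end{abstract}

\maketitle

\section{Introduction}
It is a long-standing problem to decide which Fano manifolds of Picard number one have a stable tangent bundle. Stability is known for homogeneous manifolds (\cite{Ram}, \cite{Um}, \cite{AB}), for complete intersections in projective space (\cite{Sub}, \cite{PW}), and for manifolds of small dimension or of large index (\cite{Hw98}, \cite{Hw01}). It was expected in general until Kanemitsu \cite{Kan} found counterexamples among two-orbit varieties. A basic source of Fano manifolds of Picard number one is given by complete intersections in homogeneous spaces. Following work of Biswas--Chaput--Mourougane \cite{BCM}, Liu \cite{Liu} proved stability for complete intersections of hypersurfaces of degree at least two in an irreducible Hermitian symmetric space. In this paper, we treat ambient spaces which are not symmetric, and we allow linear equations.

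Let $G$ be a simply connected simple algebraic group over $\C$, and let $M=G/P$ for a maximal parabolic subgroup $P$. Degrees of hypersurfaces and slopes of sheaves are measured by the ample generator $\OO(1)$ of the Picard group of $M$. A vector bundle is stable if every non-zero subsheaf of smaller rank has smaller slope. We number simple roots as in Bourbaki, and we write $\OG(k,N)$ and $\IG(k,N)$ for the varieties of isotropic $k$-planes in an orthogonal and a symplectic space of dimension $N$. Our first result is the following.

\begin{theorem}\label{main}
Let $Y\subset M$ be a smooth complete intersection of hypersurfaces of degrees $d_1,\dots,d_e$ $(e\geq1)$ with $\dim Y\geq3$. If $M$ is $F_4/P_3$, or $\IG(k,N)$ with $3\leq k<N/2\leq13$, assume that all $d_i\geq2$. Then the tangent bundle $T_Y$ is stable.
\end{theorem}

Thus Liu's theorem holds on every rational homogeneous space of Picard number one. No condition on the degrees is needed when $P$ belongs to a long simple root, and in particular when $G$ is simply laced. The Fano complete intersections which the theorem leaves out form finitely many families, and we do not settle those.

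The earlier results rest on Snow's computation of the groups $H^q(M,\Omega^p_M(\ell))$ for symmetric $M$ (\cite{Sn86}, \cite{Sn88}). For other $M$ the bundle $\Omega^p_M$ is not completely reducible, and Bott's theorem only computes the cohomology of its composition factors. These are not enough even for $q=0$. Our second result takes the extensions between them into account. Let $n=\dim M$ and $K_M=\OO(-r)$. Let $\theta$ be the highest root and $\rho$ half the sum of the positive roots, and normalize the invariant form so that the simple root defining $P$ has squared length $2$.

\begin{theorem}\label{vanishing}
If $pr>\ell(n-q)+4q(\rho,\theta)$, then $H^q(M,\Omega^p_M(\ell))=0$.
\end{theorem}

We prove this by the Bochner method, which Calabi--Vesentini \cite{CV} applied to locally symmetric spaces. The point is to split the curvature term of the K\"ahler--Einstein metric into pieces whose squared norms add up to a Casimir operator. For Theorem \ref{main}, we carry a destabilizing form from $Y$ to $M$ along a chain of smooth hypersurfaces, and we obtain a non-zero class in some $H^q(M,\Omega_M^p(\ell))$. Bott's theorem then bounds $\ell$ from below, and a sharper form of Theorem \ref{vanishing} bounds it from above. We will see that the two bounds are incompatible, apart from some borderline cases which are treated separately.

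\section{Background and notation}
\subsection{Rational homogeneous spaces}\label{sec:RHS}
Let $\fg$ be the Lie algebra of $G$ and $\Phi$ its root system. Let $\alpha$ be the simple root defining $P$ and $\varpi$ its fundamental weight. Since $(\alpha,\alpha)=2$, the coefficient of $\alpha$ in a root $\gamma$ is $\deg\gamma:=(\varpi,\gamma)$. For a set $S$ of roots, we write $\Sigma S$ for its sum and put $\deg S=(\varpi,\Sigma S)$. The degree gives a grading $\fg=\bigoplus_{a=-m}^m\fg_a$, and $m=\deg\theta\leq6$ is called the \textbf{depth}. Put
\[
\fl=\fg_0,\qquad \fu=\bigoplus_{a>0}\fg_a,\qquad \fu^-=\bigoplus_{a<0}\fg_a,\qquad \kappa=(\varpi,\varpi).
\]
Each $\fg_a$ with $a\ne0$ is an irreducible $\fl$-module (\cite{ABS}). We take $P$ to have Lie algebra $\fl\oplus\fu^-$. At the base point, $\OO(1)$ has weight $\varpi$, and the weights of $T_M$ form the set $\Phi_\fu$ of roots of $\fu$. Hence $\Sigma\Phi_\fu=r\varpi$ and $\kappa r=\deg\Phi_\fu$. Also $\rho=\rho_\fl+\frac r2\varpi$, where $\rho_\fl$ is half the sum of the positive roots of $\fl$.

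Up to isomorphism of varieties, $M$ is one of the following.
\begin{itemize}
\item[(a)] A space of depth one, that is, a Hermitian symmetric space. Here $\kappa=n/r$.
\item[(b)] An \textbf{adjoint variety} of type other than $A$ and $C$. Here $\varpi=\theta$, $\kappa=m=2$, $\dim\fg_2=1$ and $n=2r-1$.
\item[(c)] $\OG(k,N)$ with $k\geq3$ and $N\geq2k+3$, or one of the fifteen exceptional spaces in the table of the Appendix.
\item[(d)] $\IG(k,N)$ with $3\leq k<N/2$, or $F_4/P_3$.
\item[(e)] $\IG(2,N)$ or $F_4/P_4$. These are hyperplane sections of $\mathrm{Gr}(2,N)$ and $E_6/P_1$.
\end{itemize}

An \textbf{inversion set} is a set $R=\{\gamma>0\mid v^{-1}\gamma<0\}$ with $v$ in the Weyl group. It satisfies $\Sigma R=\rho-v\rho$. If an element of $R$ is the sum of two positive roots, then at least one of them lies in $R$. We put
\[
I(q)=\max\{\deg S\mid S\subseteq\Phi_\fu\text{ is an inversion set with $q$ elements}\}.
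\]
Note that $I(0)=0$ and $I(1)=1$. We denote by $V_\nu$ the irreducible $G$-module with highest weight $\nu$. By Kostant \cite[Lemma 5.9]{Kos},
\begin{equation}\label{eq:kostant}
\rho-\Sigma S\text{ is a weight of $V_\rho$ for every set $S$ of positive roots.}
\end{equation}

\subsection{Complete intersections and twisted forms}
Let $Y\subset M$ be a smooth complete intersection of dimension $n-e\geq3$, with degrees $d_1\geq\dots\geq d_e$. Put $\delta=\sum d_i$. By choosing the equations of $Y$ generically in this order, Bertini's theorem gives a chain of smooth varieties
\begin{equation}\label{eq:chain}
M=Y_0\supset Y_1\supset\dots\supset Y_e=Y,\qquad Y_i\in|\OO_{Y_{i-1}}(d_i)|.
\end{equation}
By the Lefschetz theorem, $\OO(1)$ generates the Picard group of $Y$, and
\begin{equation}\label{eq:lef}
H^q(Y_i,\Omega^p_{Y_i})\cong H^q(M,\Omega^p_M)\qquad(p+q<\dim Y_i).
\end{equation}
The right-hand side vanishes unless $p=q$. In the same range, the Akizuki--Nakano theorem gives $H^q(Y_i,\Omega^p_{Y_i}(\ell))=0$ for $\ell<0$.

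\begin{lemma}\label{lem:form}
If $T_Y$ is not stable, then $H^0(Y,\Omega^p_Y(\ell))\neq0$ for some integers $p,\ell$ with
\begin{equation}\label{eq:destab}
0<p<\dim Y,\qquad 1\leq\ell<r-\delta,\qquad p\geq\tau_Y\ell,\quad\text{where }\tau_Y=\frac{n-e}{r-\delta}.
\end{equation}
\end{lemma}
\begin{proof}
There is a torsion-free quotient of $T_Y$ of some rank $0<p<\dim Y$ whose determinant $\OO(\ell)$ satisfies $\ell\leq p(r-\delta)/(n-e)$. The induced map $\bigwedge^pT_Y\to\OO(\ell)$ is a non-zero section of $\Omega^p_Y(\ell)$. The vanishing statements above give $\ell\geq1$, and the other inequalities follow.
\end{proof}

We will use the following result for some complete intersections in case (a).

\begin{theorem}[{Hwang \cite[Theorem 2.11]{Hw01}}]\label{thm:hwang}
Let $X$ be a Fano manifold whose Picard group is generated by a very ample line bundle. If the index of $X$ is larger than $(\dim X+1)/2$, then $T_X$ is stable.
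\end{theorem}

\section{Twisted forms along a chain of hypersurfaces}
In this section, we pass from $Y$ to $M$. The argument is a version of the one used in \cite{Nar}, \cite{Fl}, \cite{PW} and \cite{Liu}, in which we keep track of all three indices.

\begin{lemma}\label{lem:chain}
Suppose that $H^q(Y_i,\Omega^p_{Y_i}(\ell))\neq0$ with $\ell\geq1$ and $p+q<\dim Y_i$. Then there are integers $a,b,\ell'\geq0$ such that
\[
H^{q+a+b}(M,\Omega_M^{p-b}(\ell'))\neq0,\qquad \ell'+(a+b)d_e\leq\ell,
\]
and $a\geq1$ if $\ell'=0$.
\end{lemma}
\begin{proof}
We use induction on $i$ and, for fixed $i$, on $\ell$. The case $i=0$ is trivial. Write $X=Y_i$ and $X'=Y_{i-1}$, and consider the exact sequences
\begin{gather*}
0\to\Omega_X^{p-1}(\ell-d_i)\to\Omega^p_{X'}(\ell)|_X\to\Omega^p_X(\ell)\to0,\\
0\to\Omega_{X'}^{p}(\ell-d_i)\to\Omega^p_{X'}(\ell)\to\Omega^p_{X'}(\ell)|_X\to0.
\end{gather*}
They show that one of the following three spaces is non-zero:
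\begin{gather*}
H^q(X',\Omega^p_{X'}(\ell)),\qquad H^{q+1}(X',\Omega^p_{X'}(\ell-d_i)),\\
\ker\big(H^{q+1}(X,\Omega_X^{p-1}(\ell-d_i))\to H^{q+1}(X,\Omega^p_{X'}(\ell)|_X)\big).
\end{gather*}
If it is the first one, or if $\ell>d_i$, the induction hypothesis applies. If $\ell<d_i$, the last two spaces vanish.

Let $\ell=d_i$. The map in the third space, followed by the connecting map to $H^{q+2}(X',\Omega^p_{X'})$, is a non-zero multiple of the Gysin map of $X\subset X'$. As $p+q<\dim X$, this Gysin map is injective by the weak and hard Lefschetz theorems. So the third space vanishes. If the second is non-zero, then \eqref{eq:lef} gives the claim with $(a,b,\ell')=(1,0,0)$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $p,\ell$ be as in Lemma \ref{lem:form}. Then either $p<2\ell/d_e$, or there are integers $p',q\geq0$ and $\ell'\geq1$ such that
\begin{equation}\label{eq:class}
H^q(M,\Omega_M^{p'}(\ell'))\neq0,\qquad p'\geq p-q,\qquad \ell'+qd_e\leq\ell.
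\end{equation}
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:chain} to $H^0(Y,\Omega_Y^p(\ell))$, and put $q=a+b$ and $p'=p-b$. If $\ell'=0$, then $p'=q$, so that $p=a+2b<2q\leq2\ell/d_e$.
\end{proof}

\section{A bound from Bott's theorem}
Let $E_\lambda$ be the irreducible homogeneous bundle on $M$ whose fiber has highest weight $\lambda$. Bott's theorem \cite{Bott} says that $H^q(M,E_\lambda)\neq0$ exactly when $\lambda+\rho=v(\nu+\rho)$ with $\nu$ dominant and $v$ of length $q$. In that case the group is $V_\nu$.

\begin{proposition}\label{prop:bott}
Let $\ell\geq1$. If $V_\nu$ occurs in $H^q(M,\Omega^p_M(\ell))$, then
\[
p\leq\kappa\ell+I(q)-\frac{(\nu,\nu)}{\ell}.
\]
\end{proposition}
\begin{proof}
We have $V_\nu=H^q(M,E_\lambda)$ for some composition factor $E_\lambda$ of $\Omega^p_M(\ell)$. Here $\lambda=\ell\varpi-\Sigma S$ with $S\subseteq\Phi_\fu$ and $|S|=p$. Putting $\mu=\rho-\Sigma S$, we get
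\begin{equation}\label{eq:weight}
\ell\varpi+\mu=v\nu+v\rho.
\end{equation}
The inversion set $R$ of $v$ has $q$ elements, and it lies in $\Phi_\fu$ because $\lambda$ is $\fl$-dominant. By \eqref{eq:kostant} we have $(\mu,v\nu)\leq(\rho,\nu)$. So pairing \eqref{eq:weight} with $v\nu$ gives $\ell(\varpi,v\nu)\geq(\nu,\nu)$. Pairing it with $\varpi$ gives
\[
\kappa\ell-\deg S=(\varpi,v\nu)-\deg R.
\]
Since $p\leq\deg S$ and $\deg R\leq I(q)$, the claim follows.
\end{proof}

\section{A bound from the curvature}
In this section, we prove Theorem \ref{vanishing}, together with the sharper constants which are needed for Theorem \ref{main}.

\subsection{The curvature tensor}
Let $x\mapsto x^*$ be the conjugate-linear involution of $\fg$ which is $-1$ on the standard compact form. Then $[x,y]^*=[y^*,x^*]$ and $\fg_a^*=\fg_{-a}$. The form $\ip xy=(x,y^*)$ is a Hermitian inner product, the adjoint of $\ad x$ is $\ad x^*$, and $\ip xy=\ip{y^*}{x^*}$. For $x,y,z,w\in\fu$, put
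\[
s_1=\ip{[x,y^*]}{[w,z^*]},\quad s_2=\ip{[x,w^*]}{[y,z^*]},\quad s_3=\ip{[x,z]}{[y,w]}.
\]
The Jacobi identity applied to $s_3=\ip{[y^*,[x,z]]}{w}$ gives
\begin{equation}\label{eq:jacobi}
s_1=s_2-s_3.
\end{equation}

We realize $M\subset\PP(V_\varpi^*)$ as the orbit of a lowest weight vector $v$, and we choose an invariant Hermitian product on $V_\varpi^*$ with $|v|=1$. The tangent space at $[v]$ is $\fu v\cong\fu$. The Fubini--Study metric is given there by
\[
g(x,y)=\ip{xv}{yv}=a\ip xy\qquad(x\in\fg_a).
\]
Its K\"ahler form is the curvature of $\OO(1)$. Its Ricci tensor is $rg$, because invariant closed $(1,1)$-forms in the same class are equal. Let $\mathcal R$ be its curvature tensor. The curvature of invariant K\"ahler metrics was computed by Itoh \cite{It}; we derive the expression which we need.

\begin{lemma}\label{lem:curv}
Let $x,y,z,w\in\fu$ have degrees $a,b,c,d$. Then $\mathcal R(x,\bar y,z,\bar w)=0$ unless $a+c=b+d$, and in that case
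\[
\mathcal R(x,\bar y,z,\bar w)=\min(a,b,c,d)\,s_2-\frac{\min(ad,bc)}{a+c}\,s_3.
\]
\end{lemma}
\begin{proof}
The first claim follows from invariance under the center of $\fl$. By \eqref{eq:jacobi}, the right-hand side of the formula equals $\big(\min(ad,bc)s_1+\min(ab,cd)s_2\big)/(a+c)$. This has the symmetries of a K\"ahler curvature tensor. So we may assume that $a$ is the largest of the four degrees, and hence $c$ is the smallest.

Then $x^*wv=g(w,x)v$, $y^*zv=g(z,y)v$ and $[x^*,y]v=g(y,x)v$. Therefore
\begin{align*}
\ip{xzv}{ywv}&=\ip{zv}{[x^*,y]wv}+\ip{y^*zv}{x^*wv}\\
&=-cs_1+g(x,y)g(z,w)+g(x,w)g(z,y).
\end{align*}
For $u\in\fg_{a+c}$ we have $\ip{xzv}{uv}=c\ip{[x,z]}{u}$. So the component of $xzv$ in $\fu v$ is $\frac c{a+c}[x,z]v$, and similarly that of $ywv$ is $\frac d{a+c}[y,w]v$. The remaining components are the values $\mathrm{II}(x,z)$ and $\mathrm{II}(y,w)$ of the second fundamental form. The Gauss equation now gives
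\begin{align*}
\mathcal R(x,\bar y,z,\bar w)&=g(x,y)g(z,w)+g(x,w)g(z,y)-\ip{\mathrm{II}(x,z)}{\mathrm{II}(y,w)}\\
&=cs_1+\frac{cd}{a+c}s_3=cs_2-\frac{bc}{a+c}s_3.\qedhere
\end{align*}
\end{proof}

\subsection{The curvature term on forms}
Choose a basis $\mathcal B_a$ of each $\fg_a$ $(a>0)$ which is orthonormal for $\ip{\ }{\ }$, and let $\mathcal B$ be their union. The vectors $e_x=x/\sqrt{\deg x}$ form a $g$-orthonormal frame. We use the $\fl$-equivariant map $x\mapsto e_x$ to identify the fiber of $\Omega^p_M$ with $\bigwedge^p\fu^\vee$. Let $\iota_x$ be the contraction with $x\in\mathcal B$ and $\varepsilon_x$ its adjoint, so that $\varepsilon_z\iota_w+\iota_w\varepsilon_z=\delta_{zw}$. For $\psi=\sum_{x\in\mathcal B}\psi_x\otimes x\in\bigwedge^p\fu^\vee\otimes\fu$, put
\[
Q(\psi)=\sum_{x,y,z,w\in\mathcal B}\mathcal R(e_x,\bar e_y,e_z,\bar e_w)\ip{\iota_w\psi_x}{\iota_z\psi_y}.
\]

\begin{definition}
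A real number $C$ is \textbf{admissible} if $Q(\psi)\leq C|\psi|^2$ for all $p$ and all $\psi$.
\end{definition}

\begin{proposition}\label{prop:bochner}
If $C$ is admissible and $H^q(M,\Omega^p_M(\ell))\neq0$, then
\[
pr\leq\ell(n-q)+qC.
\]
\end{proposition}
\begin{proof}
Let $\varphi\neq0$ be a harmonic $(0,q)$-form with values in $\Omega^p_M(\ell)$, and let $\Theta$ be the curvature of this bundle. The Bochner--Kodaira--Nakano inequality (\cite[Ch.~VII, Sects.~2 and 7]{Dem}) reads
\[
\int_M\Big(\sum_{|K|=q-1}\sum_{x,y}\ip{\Theta_{x\bar y}\varphi_{xK}}{\varphi_{yK}}-\sum_x\ip{\Theta_{x\bar x}\varphi}{\varphi}\Big)\leq0.
\]
By homogeneity we may compute the integrand in the above frame, where
\[
\Theta_{x\bar y}=\ell\delta_{xy}-\sum_{z,w}\mathcal R(e_x,\bar e_y,e_z,\bar e_w)\varepsilon_z\iota_w,\qquad\sum_x\Theta_{x\bar x}=\ell n-pr.
\]
The integrand is thus $(pr-\ell(n-q))|\varphi|^2-\sum_KQ\big(\sum_x\varphi_{xK}\otimes x\big)$. The last sum is at most $qC|\varphi|^2$.
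\end{proof}

It remains to find admissible constants. Let $\psi^a$ be the component of $\psi$ in $\bigwedge^p\fu^\vee\otimes\fg_a$, and define
\[
A_{ac}=\sum_{x\in\mathcal B_a,\,z\in\mathcal B_c}\iota_z\psi_x\otimes[x,z^*],\qquad
E_{ac}=\sum_{x\in\mathcal B_a,\,z\in\mathcal B_c}\varepsilon_z\psi_x\otimes[x,z].
\]
By Schur's lemma, there are numbers $t_{ac}\geq0$ with $\sum_{z\in\mathcal B_c}\ip{[x,z]}{[y,z]}=t_{ac}\ip xy$ for $x,y\in\fg_a$. Inserting Lemma \ref{lem:curv} into $Q$, and using the anticommutation relation in the terms with $s_3$, we obtain
\begin{equation}\label{eq:Q}
Q(\psi)=\sum_{a+c=b+d}\Big(u_{abcd}\ip{A_{ad}}{A_{bc}}+u'_{abcd}\ip{E_{ac}}{E_{bd}}\Big)-\sum_{a,c}\frac{t_{ac}}{a+c}|\psi^a|^2,
\end{equation}
where
\begin{equation}\label{eq:coef}
u_{abcd}=\frac{\min(a,b,c,d)}{\sqrt{abcd}}\leq\frac1{\max(a,b,c,d)},\qquad
u'_{abcd}=\frac{\min(ad,bc)}{(a+c)\sqrt{abcd}}\leq\frac1{a+c}.
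\end{equation}
The first inequality holds because, when $a+c=b+d$, the product of the two middle degrees is at least the product of the two extreme ones. We put
\[
B=2(\rho,\theta),\qquad H=\tfrac12(\theta,\theta+2\rho),\qquad t=H-r.
\]
The following is the main estimate of this section.

\begin{lemma}\label{lem:sum}
For every $a$, we have $\sum_c\big(|A_{ac}|^2+|E_{ac}|^2\big)\leq B|\psi^a|^2$. Also, $\sum_ct_{1c}=t$.
\end{lemma}
\begin{proof}
Let $h$ run over an orthonormal basis of $\fl$ with $h^*=h$. For $x,y\in\mathcal B_a$ and $z,w\in\mathcal B_c$, we have $s_1=\sum_h\ip{[h,x]}y\ip{[h,z]}w$. The element $h$ acts on $\bigwedge^p\fu^\vee$ as $-\sum_{z,w}\ip{[h,z]}w\varepsilon_z\iota_w$. So multiplying \eqref{eq:jacobi} by $\ip{\iota_w\psi_x}{\iota_z\psi_y}$ and summing gives
\begin{equation}\label{eq:sumrule}
\sum_c\big(|A_{ac}|^2+|E_{ac}|^2\big)=t_a|\psi^a|^2-\sum_h\ip{(h\otimes h)\psi^a}{\psi^a},\qquad t_a:=\sum_ct_{ac}.
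\end{equation}

Let $\beta_a$ be the highest weight of $\fg_a$. The Casimir operator of $\fg$ acts on $\fg$ by $2H$. Evaluating it on a root vector for $\beta_a$ gives
\begin{equation}\label{eq:ta}
2H=(\beta_a,\beta_a+2\rho)+2t_a.
\end{equation}
Put $c(\lambda)=(\lambda,\lambda+2\rho_\fl)$. The lowest weight of $\fg_1$ is $\alpha$, so $c(\beta_1)=(\alpha,\alpha-2\rho_\fl)=r$. Hence $(\beta_1,\beta_1+2\rho)=2r$ and $t_1=t$.

An irreducible $\fl$-summand $F$ of $\bigwedge^p\fu^\vee$ has highest weight $\lambda=-\Sigma S$ with $S\subseteq\Phi_\fu$. An irreducible summand of $F\otimes\fg_a$ has highest weight $\lambda+\beta$ for a root $\beta$ of degree $a$. On the latter, $-\sum_hh\otimes h$ acts by
\[
\tfrac12\big(c(\lambda)+c(\beta_a)-c(\lambda+\beta)\big)=-(\rho+\lambda,\beta)-\tfrac12(\beta,\beta)+\tfrac12(\beta_a,\beta_a+2\rho).
\]
By \eqref{eq:ta}, the Hermitian form \eqref{eq:sumrule} therefore has eigenvalues $H-(\rho+\lambda,\beta)-\frac12(\beta,\beta)$. By \eqref{eq:kostant}, these are at most
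\[
H+\max_{\gamma\in\Phi}\big((\rho,\gamma)-\tfrac12(\gamma,\gamma)\big).
\]
Comparing $\theta$ with the dominant short root, we see that the maximum is attained at $\gamma=\theta$. The value is $B$.
\end{proof}

If $m/2<a\leq m$, then $\mathfrak s_a=\fg_{-a}\oplus[\fg_a,\fg_{-a}]\oplus\fg_a$ is a simple Lie algebra with a grading of depth one. Let $B_a=2(\rho_a,\theta_a)$, where $\rho_a$ and $\theta_a$ are the half sum and the highest root for $\mathfrak s_a$, and the form is that of $\fg$. The inequality in Lemma \ref{lem:sum} is unaffected by rescaling the invariant form. Applying it to $\mathfrak s_a$, with the exterior algebra of the other $\fg_c^\vee$ as a multiplicity space, we get
\begin{equation}\label{eq:Ba}
|A_{aa}|^2\leq B_a|\psi^a|^2\qquad(m/2<a\leq m).
\end{equation}

\begin{proposition}\label{prop:adm}
The number $\lambda_mB$ is admissible, where $\lambda_m^2=\sum_{j=1}^m(2j-1)/j^2$. For $m=2$ and $m=3$, respectively, so is the largest eigenvalue of
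\[
\begin{pmatrix}B-\frac t2&\frac12\sqrt{BB_2}\\[2pt] \frac12\sqrt{BB_2}&\frac12B\end{pmatrix},\qquad
\begin{pmatrix}B-\frac t3&\frac12\sqrt{BB_2}&\frac13\sqrt{BB_3}\\[2pt] \frac12\sqrt{BB_2}&\frac23B&\frac13B\\[2pt] \frac13\sqrt{BB_3}&\frac13B&\frac13B\end{pmatrix}.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:coef}, Lemma \ref{lem:sum} and the Cauchy--Schwarz inequality, the terms of the first sum in \eqref{eq:Q} with given $(a,b)$ contribute at most $B|\psi^a||\psi^b|/\max(a,b)$. The Hilbert--Schmidt norm of the matrix $(1/\max(a,b))$ is $\lambda_m$. This proves the first claim.

Let $m=2$. The only term with $(a,b)=(1,2)$ is $\frac12\ip{A_{11}}{A_{22}}$, and we bound it using \eqref{eq:Ba}. The last sum in \eqref{eq:Q} is $\frac t2|\psi^1|^2$. This gives the first matrix.

Let $m=3$. The last sum in \eqref{eq:Q} is at least $\frac t3|\psi^1|^2$. The only term with $(a,b)=(1,3)$ is $\frac13\ip{A_{11}}{A_{33}}$. The terms with $(a,b)=(1,2)$ are
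\[
\tfrac12\ip{A_{11}}{A_{22}}+\tfrac1{\sqrt{12}}\ip{A_{12}}{A_{23}}+\tfrac16\ip{E_{12}}{E_{21}}.
\]
The last two of these and their conjugates add up to at most $\frac12(|A_{12}|^2+|E_{12}|^2)+\frac16B|\psi^2|^2$. In the terms with $(a,b)=(1,1)$, both $|A_{12}|^2$ and $|E_{12}|^2$ have coefficient $\frac12$. So the first summand is absorbed in the bound $B|\psi^1|^2$, and we obtain the second matrix.
\end{proof}

Since $\lambda_6<2$, Propositions \ref{prop:bochner} and \ref{prop:adm} prove Theorem \ref{vanishing}.

\section{Stability of the tangent bundle}
We now prove Theorem \ref{main}, following the list in Section \ref{sec:RHS}. In case (e), sections of $\OO(d)$ extend to the ambient symmetric space, so $Y$ is a complete intersection there and case (a) applies. In the other cases, we suppose that $T_Y$ is not stable and take $p,\ell$ as in Lemma \ref{lem:form}. Put
\[
\sigma=\frac{n-r}{r-1},\qquad\eta=\kappa-1-\sigma.
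\]
When $r<n$, we have
\begin{equation}\label{eq:tau}
\tau_Y\geq\sigma+1>n/r,
\end{equation}
and the first inequality is strict unless $Y$ is a hyperplane section. In \eqref{eq:class} we always have $q\leq r-3$.

\subsection{Spaces of depth one}
Here $I(q)=q$. By Corollary \ref{cor:descent} and Proposition \ref{prop:bott}, either $p<2\ell$, or $p\leq\kappa\ell'+2q$ with $\ell'\geq1$ and $\ell'+q\leq\ell$. If $\kappa\geq2$, this gives $p\leq\kappa\ell<\tau_Y\ell$, contrary to \eqref{eq:destab}. If $\kappa<2$, it gives $p\leq2\ell-1$. Then
\[
\frac{r-\delta}{\dim Y}\geq\frac\ell p\geq\frac{p+1}{2p}>\frac{\dim Y+1}{2\dim Y},
\]
and $T_Y$ is stable by Theorem \ref{thm:hwang}, again a contradiction.

\subsection{Adjoint varieties}
Here $\sigma=1$. The only root of degree $2$ is $\theta$, and the roots of degree $1$ form $r-1$ pairs with sum $\theta$. So $I(q)=q$ for $q<r$, and as above we get $p\leq2\ell$. By \eqref{eq:destab} and \eqref{eq:tau}, $Y$ is a hyperplane section and $p=2\ell$. We exclude this with two lemmas.

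\begin{lemma}\label{lem:H1}
We have $H^1(M,\Omega_M^{2\ell+1}(\ell))=0$ for $\ell\geq1$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:bott}, $G$ acts trivially on this group. So it equals $H^1(\fu^-,F)^{\fl}$, where $F=\bigwedge^{2\ell+1}\fu^-\otimes\C_{\ell\varpi}$ (\cite{Bott}). Write $\fu^-=U\oplus\C z$ with $U=\fg_{-1}$ and $[a,b]=\omega(a,b)z$. Then $\omega$ is a symplectic form on $U$. Let $j_a$ be the contraction with $\omega(a,\cdot)$ on $\bigwedge U$.

For degree reasons, an $\fl$-invariant $1$-cochain sends $a\in U$ to some $y_a\in\bigwedge^{2\ell+1}U$, and sends $z$ to $z\wedge w$ with $w\in\bigwedge^{2\ell}U$. If it is a cocycle, then
\[
j_ay_b-j_by_a=\omega(a,b)w\qquad(a,b\in U).
\]
Applying $j_aj_b$ gives $\omega(a,b)j_aj_bw=0$ for all $a,b$, so $w=0$. Then $j_cj_ay_b$ is skew in $c,a$ and symmetric in $a,b$, so it vanishes. Hence $y_b=0$ for all $b$.
\end{proof}

Let $\widehat M$ be the affine cone over $M$ without its vertex, and let $\mathbf e$ be its Euler vector field. Let $\widehat T$ be the bundle on $M$ of vector fields on $\widehat M$ which are invariant under scaling, and let $\widehat\Omega$ be its dual. There is an exact sequence $0\to\OO\to\widehat T\to T_M\to0$, so $\widehat T$ has rank $2r$ and determinant $\OO(r)$. We normalize slopes so that $\OO(1)$ has slope $1$. The semistability of $\widehat T$ is a case of \cite{Tian}, and the argument below follows \cite{Ram} and \cite{Roh}.

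\begin{lemma}\label{lem:cone}
The bundle $\widehat T$ is stable.
\end{lemma}
\begin{proof}
Its fiber is $(\C v\oplus\fg_1v\oplus\fg_2v)\otimes\C_\varpi$, with pieces of degrees $0,1,2$. The non-zero proper $P$-submodules come from $\C v$ and $\C v\oplus\fg_1v$. They give subbundles of slopes $0$ and $(r-1)/(2r-1)$, both smaller than $\frac12$.

The maximal destabilizing subsheaf, the socle and its isotypic parts are $G$-invariant (see \cite[Ch.~1]{HL}). It follows that $\widehat T\cong W\otimes E$, with $E$ a stable bundle and $W$ a vector space. As $G$ is simply connected, its action on $\mathrm{End}(\widehat T)=\mathrm{End}(W)$ comes from an action on $W$, and then $E$ is homogeneous. The $G$-module $W$ is irreducible, by the above list of subbundles. Its piece of top degree is a line, because this holds for the fiber of $\widehat T$. Hence $W=V_{j\theta}$ for some $j\geq0$, and its degrees range from $-2j$ to $2j$. Since the degrees in the fiber of $\widehat T$ differ by at most $2$, we get $j=0$.
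\end{proof}

Now let $f$ be the linear form defining $Y$, and let $\xi_0\neq0$ be a section of $\Omega_Y^{2\ell}(\ell)$. Then $df\wedge\xi_0$ is a non-zero section of $\Omega_M^{2\ell+1}(\ell+1)|_Y$. By Lemma \ref{lem:H1}, it extends to a section $\xi$ over $M$. We view $\xi$ as a form on $\widehat M$ with $\iota_{\mathbf e}\xi=0$. The form $df\wedge\xi$ vanishes at the points where $f=0$, so
\[
\zeta=f^{-1}df\wedge\xi\in H^0\big(M,\textstyle\bigwedge^{2\ell+2}\widehat\Omega\otimes\OO(\ell+1)\big).
\]
It is non-zero since $\iota_{\mathbf e}\zeta=\xi$. As $2\ell+2<2r$, the wedge product with $\zeta$ is a non-zero map
\[
\widehat\Omega\to\textstyle\bigwedge^{2\ell+3}\widehat\Omega\otimes\OO(\ell+1).
\]
Both sides have slope $-\frac12$. The source is stable by Lemma \ref{lem:cone}, so the target is semistable and the map is injective. But $df\wedge\zeta=0$, which is a contradiction.

\subsection{The remaining spaces with arbitrary degrees}
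Let $M$ be as in (c), or let $M=\IG(k,N)$ with $3\leq k<N/2$ and $N\geq28$. We need the following numerical facts, which are verified in the Appendix.

\begin{lemma}\label{lem:num}
For these spaces, $\sigma>1$ and $\eta>0$. Moreover, there is an admissible $C$ such that either $C\leq n-r$, or the following two conditions hold:
\begin{gather}
\eta(C-\sigma r)<\sigma^2-1,\label{eq:n1}\\
I(q)-q\leq\frac{q(q-1)(\sigma-1)}{q+\sigma}\qquad(1\leq q\leq r-3).\label{eq:n2}
\end{gather}
\end{lemma}

Since $p\geq(\sigma+1)\ell>2\ell$, Corollary \ref{cor:descent} gives $p',q,\ell'$ as in \eqref{eq:class}. They satisfy
\begin{equation}\label{eq:low}
p'\geq(\sigma+1)\ell'+\sigma q.
\end{equation}
We have $(\sigma+1)r-n=\sigma$. So Proposition \ref{prop:bochner} and \eqref{eq:low} give
\begin{equation}\label{eq:up}
(q+\sigma)\ell'\leq q(C-\sigma r).
\end{equation}
In particular, $q\geq1$ and $C>\sigma r>n-r$. Hence \eqref{eq:n1} and \eqref{eq:n2} hold. On the other hand, Proposition \ref{prop:bott}, \eqref{eq:low} and \eqref{eq:n2} give
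\[
\eta\ell'\geq\sigma q-I(q)\geq\frac{q(\sigma^2-1)}{q+\sigma}.
\]
Together with \eqref{eq:up}, this yields $\sigma^2-1\leq\eta(C-\sigma r)$, contrary to \eqref{eq:n1}.

\subsection{Equations of degree at least two}
Finally, let $M$ be as in (d), and assume $d_e\geq2$. Then $\ell\leq r-3$ and $\tau_Y\geq(n-1)/(r-2)$. Since $p>\ell$, Corollary \ref{cor:descent} gives $p',q,\ell'$ as in \eqref{eq:class}, and
\begin{equation}\label{eq:two}
p'\geq\frac{n-1}{r-2}(\ell'+2q)-q,\qquad\ell'+2q\leq r-3.
\end{equation}
Thus $p'r>n\ell'+(2n-r)q$. Proposition \ref{prop:bochner} shows that $q\geq1$ and that every admissible constant exceeds $2n-r$. By Lemma \ref{lem:IG} in the Appendix, $M$ must be $\IG(3,8)$ or $F_4/P_3$.

In these two cases $(n,r,\kappa)$ is $(12,6,3)$ and $(20,7,6)$, respectively. So $q=1$, and Proposition \ref{prop:bott} gives $p'\leq\kappa\ell'+1$. For $\IG(3,8)$, \eqref{eq:two} gives $\ell'=1$ and $p'>7>\kappa+1$. For $F_4/P_3$, it gives $\ell'\leq2$ and $p'\geq(19\ell'+33)/5>6\ell'+1$. Both are contradictions, and the proof of Theorem \ref{main} is complete. \qed

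\section*{Appendix}
\setcounter{equation}{0}
\setcounter{theorem}{0}
\renewcommand{\thesection}{A}

We prove Lemma \ref{lem:num}. The right-hand side of \eqref{eq:n2} increases with $\sigma$. Evaluating it at $\sigma=2$ and $\sigma=3$, we see that \eqref{eq:n2} holds for a given $q$ in each of the following situations:
\begin{itemize}
\item[(i)] $\sigma\geq1$ and $I(q)=q$;
\item[(ii)] $\sigma\geq2$ and $I(q)-q\leq(q-1)/2$;
\item[(iii)] $\sigma\geq3$ and $I(q)-q\leq\max(q-2,2q-8)$.
\end{itemize}

\subsection*{Classical types}
Both families have $m=2$ and $\kappa=k$. The other invariants are as follows.
\[
\begin{array}{c|cccccc}
&r&n&B&t&\mathfrak s_2&B_2\\\hline
\OG(k,N)&N-k-1&kr-\binom k2&2N-6&k-1&\mathfrak{so}_{2k}&4k-6\\[2pt]
\IG(k,N)&N-k+1&kr-\binom{k+1}2&2N&k+1&\mathfrak{sp}_{2k}&4k
\end{array}
\]
In both rows $B_2\leq4t$, so $C=B+\frac32t$ is admissible by Proposition \ref{prop:adm}.

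\begin{lemma}
Lemma \ref{lem:num} holds for $\OG(k,N)$ with $k\geq3$ and $N\geq2k+3$.
\end{lemma}
\begin{proof}
We have $r\geq k+2$ and $\eta=(k-1)(k-2)/(2r-2)$. Hence
\[
\sigma\geq1+\frac{(k-2)(k+3)}{2(k+1)},\qquad\frac\eta{\sigma-1}\leq\frac{k-1}{k+3}.
\]
Also,
\[
C-\sigma r+\sigma=C-(n-r)=-(k-3)r+\tfrac12(k^2+6k-11)\leq\tfrac12\big(17-(k-4)^2\big).
\]
So \eqref{eq:n1} follows from $\frac{k-1}{k+3}(\frac{17}2-\sigma)<\sigma+1$. For $k=3,4,5,6$, this holds because $\sigma\geq\frac74,\frac{12}5,3,\frac{25}7$, respectively. For $k\geq7$, it holds because $\sigma>4$.

Every root of degree $2$ is a sum of two roots of degree $1$ in $N-2k$ ways. Therefore $I(q)-q\leq\max(0,q-N+2k)$. As $q\leq N-k-4$, we are in situation (i) for $k\leq4$, and in (i) or (iii) for $k\geq5$.
\end{proof}

\begin{lemma}\label{lem:IG}
Let $M=\IG(k,N)$ with $3\leq k<N/2$. If $N\geq10$, then $C\leq2n-r$. If $N\geq28$, then Lemma \ref{lem:num} holds for $M$.
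\end{lemma}
\begin{proof}
A direct computation gives
\[
2n-r-C=(2k-3)N-\tfrac12(6k^2-k+5),\qquad n-r-C=(k-3)N-\tfrac12(3k^2+5).
\]
The first expression is non-negative for $N\geq\max(10,2k+2)$. The second is non-negative for $k\geq4$ and $N\geq\max(28,2k+2)$. We have $\eta=(k^2-k+2)/(2N-2k)>0$, and $\sigma=k-1-\eta>1$.

It remains to treat $k=3$ and $N\geq28$. Here $\eta=4/(N-3)<\frac16$, $\sigma=2-\eta$ and $C-\sigma r=14+\eta$. So \eqref{eq:n1} reads $18\eta<3$, which is true. There are six roots of degree $2$, and each is a sum of two roots of degree $1$ in at least $N/2-3\geq11$ ways. Hence $I(q)=q$ for $q\leq11$, and $I(q)-q\leq6$ for all $q$. For $q\geq12$, the right-hand side of \eqref{eq:n2} exceeds $6$.
\end{proof}

\subsection*{Exceptional types}
In the following table, $C$ is an admissible constant, and the last column is a lower bound for $\sigma r+(\sigma^2-1)/\eta$. Each row has $\sigma\geq2$ and $\eta>0$. So the last two columns prove \eqref{eq:n1}.
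\[
\begin{array}{l|ccccc|cc}
M&m&n&r&\kappa&B&C&\text{bound}\\\hline
E_6/P_3\ {}^*&2&25&9&10/3&22&25&27\\
E_6/P_4&3&29&7&6&22&33.5&35\\
E_7/P_2\ {}^*&2&42&14&7/2&34&38&40.6\\
E_7/P_3\ {}^*&3&47&11&6&34&48&48.1\\
E_7/P_4&4&53&8&12&34&56.5&60.2\\
E_7/P_5&3&50&10&15/2&34&51.7&53.5\\
E_7/P_6\ {}^*&2&42&13&4&34&39&39.7\\
E_8/P_1\ {}^*&2&78&23&4&58&65&68\\
E_8/P_2&3&92&17&8&58&88.2&88.7\\
E_8/P_3&4&98&13&14&58&96.3&100.3\\
E_8/P_4&6&106&9&30&58&107.3&117.7\\
E_8/P_5&5&104&11&20&58&102.7&111.1\\
E_8/P_6&4&97&14&12&58&96.3&98\\
E_8/P_7\ {}^*&3&83&19&6&58&75&75.6\\
F_4/P_2&3&20&5&6&16&24.4&29.2
\end{array}
\]
In the rows without a star we have $C\geq\lambda_mB$, since $\lambda_3<1.52$, $\lambda_4<1.66$, $\lambda_5<1.77$ and $\lambda_6<1.85$. In the starred rows, we use the matrices of Proposition \ref{prop:adm} with the following data.
\[
\begin{array}{c|cccc|cc}
&E_6/P_3&E_7/P_2&E_7/P_6&E_8/P_1&E_7/P_3&E_8/P_7\\\hline
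t&3&4&5&7&7&11\\
\mathfrak s_2&A_5&A_7&D_6&D_8&D_6&E_7\\
B_2&10&14&18&26&18&34
\end{array}
\]
The four $2\times2$ matrices have largest eigenvalues below $24.6$, $37.8$, $38.6$ and $65$. In the last two columns, $\mathfrak s_3$ has type $A_2$ and $B_3=4$. The $3\times3$ matrix $X$ then satisfies $Xw\leq Cw$ entrywise, with $w=(1,1,1)$ for $E_7/P_3$ and $w=(1,0.83,0.385)$ for $E_8/P_7$. Since $X$ and $w$ have positive entries, the largest eigenvalue of $X$ is at most $C$.

It remains to check \eqref{eq:n2}. For $F_4/P_2$ we have $q\leq2$, and $I(2)=2$ because $\alpha$ is long. So (i) applies.

In type $E$, order an inversion set as $\gamma_1,\dots,\gamma_q$ in such a way that each initial segment is an inversion set. A positive root of height $h$ is a sum of two positive roots in $h-1$ ways. Hence $\gamma_j$ has height at most $j$.

In the rows with $m\geq3$, we have $\sigma>3$. Roots of degree at least $2$ have height at least $5$, and roots of degree at least $4$ have height at least $15$. The latter do not occur among the $\gamma_j$, since $q\leq11$ when $m\geq4$. So $I(q)-q\leq\max(0,2q-8)$, and (i) or (iii) applies.

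In the four rows with $m=2$, the lowest root of degree $2$ has height $7,11,9,17$, while $r-3=6,11,10,20$, respectively. So (ii) applies. This completes the proof of Lemma \ref{lem:num}. \qed

\end{document}
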